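\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,paralist}
\parskip\medskipamount
\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\tA}{\widetilde{\mathsf A}_2}
\newcommand{\tC}{\widetilde{\mathsf C}_2}
\newcommand{\tG}{\widetilde{\mathsf G}_2}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Automorphisms and opposition in affine buildings:\\ mixed identities and selflessness of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study lattices in two-dimensional affine buildings, exotic or not, through the opposition diagrams of their elements at infinity. We prove that a type preserving cocompact lattice in a building of type $\tC$ or $\tG$ is mixed identity free exactly when the diagrams of its nontrivial elements have a common encircled node. This always holds in the absence of torsion, which settles the $\tG$ case left open by Le Bars, Leibtag and Vigdorovich. We also answer their question whether lattices in $\mathsf{PGL}_n$ are transversely contractive, and we show that every cocompact lattice in an irreducible two-dimensional affine building has a selfless reduced $C^*$-algebra.
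\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{mixed identity} of a group $\Gamma$ is a nontrivial element of $\Gamma*\langle x\rangle$ which becomes trivial whenever an element of $\Gamma$ is substituted for $x$. A group without one is \emph{mixed identity free}. The analogous notion for the reduced $C^*$-algebra $C^*_r(\Gamma)$ is Robert's \emph{selflessness}, which implies simplicity, stable rank one and strict comparison \cite{Rob}. For linear groups both properties can be approached through the Zariski topology \cite{Tom,Gor,Vig}. In dimension two, however, there are many \emph{exotic} affine buildings, which do not come from algebraic groups \cite{Ron}, and their lattices need not be linear \cite{BCL}.

Le Bars, Leibtag and Vigdorovich \cite{LLV} recently treated two of the three irreducible types. They call $\Gamma$ \emph{transversely contractive} if it acts on a nonempty set $S$ in such a way that, for each finite $F\subseteq\Gamma\setminus\{1\}$, there are $\gamma\in\Gamma$ and disjoint sets $U^+,U^-\subseteq S$ with
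\[
\gamma(S\setminus U^-)\subseteq U^+\quad\text{and}\quad f(U^+\cup U^-)\cap(U^+\cup U^-)=\emptyset\ \text{ for all }f\in F.
\]
Such a group is mixed identity free and has a selfless reduced $C^*$-algebra. They establish this property for type preserving cocompact lattices in type $\tA$, and for those acting freely in type $\tC$. Their argument needs a chamber at infinity which finitely many given elements all map to opposite chambers. So the obstacle is formed by the \emph{domestic} automorphisms, which map no chamber to an opposite, and by automorphisms which behave in this way on an open set. For this reason they leave open the type $\tG$, lattices with torsion in type $\tC$, and the transversal contractivity of lattices in $\mathsf{SL}_n$ for $n\geq4$.

In this paper we resolve these three cases. We take two ideas from the work of Parkinson and Van Maldeghem on domestic automorphisms, in particular from their classification in type $\mathsf E_8$ \cite{PVM}. The first is to work with vertices of one type, read off from the opposition diagram, instead of chambers. The second is to vary a vertex and watch its displacement, which forces objects lying midway between the vertex and its image to be fixed. In \cite{PVM} these objects lie in equator geometries. For generalised polygons, global statements of this kind are in \cite{PTV}. What is needed here is a version that uses only an open set of vertices, together with a way of passing from an open set to the whole polygon. The latter is provided by a counting argument inside the affine building.

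Throughout, $X$ is a thick, locally finite affine building of type $\tA$, $\tC$ or $\tG$. Its building at infinity $\Delta$ is a generalised $n$-gon, with $n=3,4,6$ respectively, whose vertices we call \emph{points} and \emph{lines}. A \emph{cocompact lattice} is a subgroup of $\Aut(X)$ with finite stabilisers and finitely many orbits on vertices. For $n$ even, an automorphism is \emph{point-domestic} if it maps no point to an opposite point, and dually for lines. Its \emph{opposition diagram} \cite{PVM19} is the Coxeter diagram of $\Delta$ with the types of the vertices that are mapped to opposites encircled.

\begin{theo}\label{main}
Let $X$ be of type $\tC$ or $\tG$, and let $\Gamma$ be a type preserving cocompact lattice. The following are equivalent.
\begin{compactenum}[$(1)$]
\item $\Gamma$ is mixed identity free;
\item $\Gamma$ is transversely contractive;
\item the opposition diagrams of the nontrivial elements of $\Gamma$ have a common encircled node, that is, $\Gamma$ does not contain both a nontrivial point-domestic element and a nontrivial line-domestic element.
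\end{compactenum}
These conditions hold if $\Gamma$ acts freely on the edges of $X$, and in particular if $\Gamma$ is torsion-free.
\end{theo}

The geometric content of Theorem~\ref{main} is the following substitute for Zariski density. For type $\tC$, part (1) is \cite[Theorem~1.5]{LLV}.

\begin{theo}\label{density}
Let $X$ be of type $\tC$ or $\tG$, and let $\theta\in\Aut(X)$ be type preserving.
\begin{compactenum}[$(1)$]
\item If $\theta$ is hyperbolic, then the points, the lines and the chambers of $\Delta$ that are mapped to opposites form dense open sets.
\item If $\theta$ belongs to a cocompact lattice, then the set of points mapped to opposites is either empty or dense and open, and likewise for lines.
\end{compactenum}
\end{theo}

In a split group of simply laced type, the type of the long root geometry is encircled for every nontrivial element. This leads to the next theorem. The centre has to be factored out, as a central element gives a mixed identity.

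\begin{theo}\label{chevalley}
Let $G$ be a split adjoint simple group of type $\mathsf A$, $\mathsf D$ or $\mathsf E$ over a local field $\K$. Then every lattice in $G(\K)$ is transversely contractive. In particular, so is $\mathsf{PSL}_m(\Z)$ for all $m\geq2$.
\end{theo}

Finally, domestic elements turn out to be no obstruction to selflessness.

\begin{theo}\label{selfless}
If $\Gamma$ is any cocompact lattice in $\Aut(X)$, with $X$ of type $\tA$, $\tC$ or $\tG$, then $C^*_r(\Gamma)$ is selfless. In particular it has stable rank one and strict comparison.
\end{theo}

Beyond the cases in \cite{LLV}, this was known for linear $\Gamma$ \cite{Vig}. Simplicity of $C_r^*(\Gamma)$ is due to Ciobotaru and Le Bars \cite{CLB}.

\begin{rem}
Condition (3) can fail in type $\tC$. Let $p\equiv3\pmod 4$ be prime. The form $x_1^2+\dots+x_6^2$ has Witt index $2$ over $\mathbb Q_p$, and $\mathsf O_6(\Z[1/p])/\{\pm1\}$ is a cocompact lattice in the associated building. The reflection in a coordinate hyperplane is line-domestic, and a skew-symmetric signed permutation matrix is point-domestic. Both fix the special vertex $\Z_p^6$, and so preserve types. We do not know whether (3) can fail in type $\tG$.
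\end{rem}

\textbf{Structure of the paper.} In Section~\ref{sec:chev} we reduce transversal contractivity to ordinary ping-pong and prove Theorem~\ref{chevalley}. Section~\ref{sec:prelim} collects the geometric preliminaries. Hyperbolic and elliptic automorphisms are treated in Sections~\ref{sec:hyp} and~\ref{sec:ell}, and together they give Theorem~\ref{density}. Theorem~\ref{main} is proved in Section~\ref{sec:main}, and Theorem~\ref{selfless} in Section~\ref{sec:selfless}.

\section{Proof of Theorem~\ref{chevalley}}\label{sec:chev}

The first two lemmas will be used again in Section~\ref{sec:main}. Let $\Gamma$ be a nontrivial group and $F\subseteq\Gamma\setminus\{1\}$. We say that $\gamma\in\Gamma$ is \emph{$F$-free} if
\[
\gamma^{j_0}f_1\gamma^{j_1}\cdots f_r\gamma^{j_r}\neq1\qquad\text{whenever } r\geq0,\ f_i\in F,\ j_i\in\Z\setminus\{0\}.
\]
We refer to these expressions as \emph{reduced words}.

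\begin{lemma}\label{sat}
The group $\Gamma$ is transversely contractive if, and only if, it has an $F$-free element for every finite $F\subseteq\Gamma\setminus\{1\}$. In that case $\Gamma$ is mixed identity free.
\end{lemma}

\begin{proof}
We may assume $F=F^{-1}\neq\emptyset$. Let $\gamma$ and $U^\pm$ be as in the definition, and set $U=U^+\cup U^-$. All nonzero powers of $\gamma$ map $S\setminus U$ into $U$, and $F$ maps $U$ into $S\setminus U$. So $S\setminus U$ is nonempty and every reduced word maps it into $U$. Hence $\gamma$ is $F$-free.

Conversely, let $\gamma$ be $F$-free. We find $U^\pm$ in $S=\Gamma$ by the usual argument for $2$-satisfiability \cite{APT}. On $L=\Gamma\times\{\pm1\}$ define the involution $(g,\epsilon)^*=(\gamma^{-\epsilon}g,-\epsilon)$. Say that $(g,\epsilon)$ \emph{conflicts} with $(g,-\epsilon)$ and with all $(fg,\pm1)$, $f\in F$. This is a symmetric relation. It suffices to find a set $M\subseteq L$ without conflicts which meets every pair $\{\lambda,\lambda^*\}$, for then we can take $U^\pm=\{g\mid(g,\pm1)\in M\}$.

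Write $\lambda\to\mu$ if $\lambda$ conflicts with $\mu^*$. Then $\lambda\to\mu$ implies $\mu^*\to\lambda^*$. Explicitly, $(g,\epsilon)\to(\gamma^\delta fg,\delta)$, where either $f\in F$ and $\delta=\pm1$, or $f=1$ and $\delta=\epsilon$. A chain of arrows from $(g,\epsilon)$ to $(g,\epsilon)^*$ would give a relation $\gamma^{\delta_r}f_r\cdots\gamma^{\delta_1}f_1\gamma^\epsilon=1$ whose left side is a reduced word. So no $\lambda^*$ can be reached from $\lambda$.

By Zorn's lemma, choose $M$ maximal among the sets that are closed under $\to$ and contain no pair $\{\mu,\mu^*\}$. Such a set has no conflicts. Suppose $\lambda,\lambda^*\notin M$, and let $M'$ consist of $\lambda$ and everything that can be reached from it. If $\mu\in M'$, then $\lambda^*$ can be reached from $\mu^*$, so $\mu^*\notin M\cup M'$. Thus $M\cup M'$ contradicts maximality.

For the last assertion, let $1\ne w\in\Gamma*\langle x\rangle$. For large $j$, the element $x^jwx^{-j}$ is a reduced word in $x$ and a finite set $F$ of constants. It does not vanish at an $F$-free element.
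\end{proof}

Now let $\Gamma$ act on a compact metrisable space $S$, preserving an open, symmetric, irreflexive relation called opposition. We call opposite elements $p^+,p^-$ a \emph{dual pair} if there is a sequence $(\gamma_j)$ in $\Gamma$ such that $\gamma_j^{\pm1}\to p^\pm$ uniformly on compact sets of elements opposite $p^\mp$.

\begin{lemma}\label{pingpong}
Let $F\subseteq\Gamma\setminus\{1\}$ be finite and nonempty, and let $p^+,p^-$ be a dual pair such that $fp^+$ and $fp^-$ are opposite both $p^+$ and $p^-$, for all $f\in F$. Then $\Gamma$ has an $F$-free element.
\end{lemma}

\begin{proof}
Choose compact neighbourhoods $V^\pm$ of $p^\pm$ so small that $V^+$ is elementwise opposite $V^-$, and $K=F(V^+\cup V^-)$ is elementwise opposite $V^+\cup V^-$. In particular $K$ is disjoint from $V^+\cup V^-$. For large $j$, the element $\gamma=\gamma_j$ satisfies $\gamma^{\pm1}(K\cup V^\pm)\subseteq V^\pm$. So every reduced word maps $K$ into $V^+\cup V^-$.
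\end{proof}

Let $G$ be as in Theorem~\ref{chevalley}, with split maximal torus $T$, root groups $U_\alpha$ and highest root $\varphi$. Let $P$ be the normaliser of $U_\varphi$, so that $G/P$ is the point set of the long root geometry. Put $p_0^+=P$ and $p_0^-=s_\varphi P$. These points are opposite, and any two points of the \emph{imaginary line} $\{p_0^+\}\cup U_\varphi p_0^-$ are opposite. The next lemma is known (see \cite{Gor,PVM19}), and we include a short proof.

\begin{lemma}\label{polar}
Over an algebraic closure of $\K$, every nontrivial $f\in G$ maps some point of $G/P$ to an opposite.
\end{lemma}

\begin{proof}
The set $Z$ of elements mapping no point to an opposite is closed and invariant under conjugation. Suppose $1\neq f\in Z$. The closure of the class of $f$ contains the semisimple part of $f$. If this part is nontrivial then, since $G$ is adjoint and all roots are conjugate, $Z$ contains some $t\in T$ with $\varphi(t)\neq1$.

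Otherwise we may assume that $f$ lies in the group $U$ generated by the positive root groups. As long as all its coordinates at simple roots vanish, its conjugates by simple reflections remain in $U$. The conjugates of $U$ under the Weyl group intersect trivially, so some conjugate of $f$ in $U$ has a nonzero coordinate at a simple root $\alpha$. Contracting the other coordinates with $T$ shows that $Z$ contains a nontrivial element of $U_\alpha$, and hence one of $U_\varphi$.

In both cases an element of $Z$ acts nontrivially on the imaginary line, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{chevalley}]
Let $\Gamma$ be a lattice, let $F\subseteq\Gamma\setminus\{1\}$ be finite and nonempty, and let $S=G(\K)/P(\K)$. For $f\in F$ and signs $\epsilon,\delta$, the condition that $fgp_0^\epsilon$ is opposite $gp_0^\delta$ defines a Zariski open set of elements $g\in G$. It is nonempty by Lemma~\ref{polar} if $\epsilon=\delta$, and because $f$ fixes a point over the algebraic closure if $\epsilon\neq\delta$. As $G(\K)$ is Zariski dense, some $g\in G(\K)$ satisfies all these conditions.

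Put $p^\pm=gp_0^\pm$ and $a=g\varphi^\vee(t)g^{-1}$ with $|t|>1$. The points opposite $p^\mp$ form the orbit of $p^\pm$ under the unipotent radical of the stabiliser of $p^\mp$, and $a^{\pm1}$ contracts this radical. So $a^{\pm j}\to p^\pm$ uniformly on compact sets of such points. By Poincar\'e recurrence in $G(\K)/\Gamma$, there are elements $u_ia^{j_i}v_i\in\Gamma$ with $u_i,v_i\to1$ and $j_i\to\infty$. Hence $p^+,p^-$ is a dual pair for $\Gamma$, and Lemmas~\ref{pingpong} and~\ref{sat} apply.
\end{proof}

\section{Geometric preliminaries}\label{sec:prelim}

We refer to \cite{AB,BH,KL} for affine buildings and their $\mathrm{CAT}(0)$ geometry. Chambers of $X$ will be called \emph{alcoves}. The words point, line and chamber are reserved for $\Delta$, and $\cF$ is the set of chambers. The group $\Aut(X)$ acts faithfully on $\Delta$. Each of its elements is either \emph{elliptic} (it has a fixed point in $X$) or \emph{hyperbolic} (it has an axis).

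\subsection{The polygon at infinity}

We write $d$ for the distance in the incidence graph of $\Delta$. A \emph{path} is a walk $(y_0,y_1,\dots)$ with $y_i\neq y_{i+2}$ for all $i$. A path of length at most $n$ realises the distance between its ends, and it is determined by them if its length is less than $n$. Vertices at distance $n$ are \emph{opposite}. In that case each neighbour of the first lies on a unique path of length $n$ to the second. The Tits metric $\angle$ on $\partial X$ gives each chamber length $\pi/n$.

With the cone topology, $\Delta$ is a compact topological polygon (see \cite{GKVW} and \cite[Section~2]{LLV}). We use the following facts.
\begin{compactenum}[(P1)]
\item The spaces of points, lines and chambers are compact and metrisable. The maps from chambers to their vertices are continuous and open, so the neighbours of an open set of vertices form an open set. The neighbours of a single vertex form a Cantor set.
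\item The function $d$ is lower semicontinuous. On the set of pairs at a given distance $k<n$, the path of length $k$ joining them depends continuously on the pair.
\item Opposition is an open relation. The chambers opposite a given chamber form a dense open set, and so do the vertices of a given type at maximal distance from a given vertex.
\end{compactenum}

\begin{lemma}\label{perturb}
Let $(y_0,\dots,y_j)$ be a path with $j\geq1$, and let $O$ be a neighbourhood of $y_j$. Then for infinitely many neighbours $y_1'$ of $y_0$ there is a path $(y_0,y_1',\dots,y_j')$ with $y_j'\in O$.
\end{lemma}

\begin{proof}
Choose open neighbourhoods $O_i$ of $y_i$ with $O_j\subseteq O$ and $O_i\cap O_{i+2}=\emptyset$. Shrinking $O_{j-1},\dots,O_1$ in turn, we may assume by (P1) that each vertex of $O_i$ has a neighbour in $O_{i+1}$, for $1\le i<j$. Any neighbour of $y_0$ in $O_1$ will now do.
\end{proof}

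\begin{lemma}\label{topfree}
An automorphism of $X$ fixing every member of a nonempty open set of points, of lines or of chambers is trivial.
\end{lemma}

\begin{proof}
Let $O$ be a nonempty open set of fixed vertices. By (P1), every neighbour of a vertex of $O$ has two neighbours in $O$, and so is fixed. These neighbours again form an open set, and by connectedness all vertices are fixed. An open set of fixed chambers contains two adjacent chambers. So the automorphism preserves the types of $\Delta$, and fixes an open set of vertices.
\end{proof}

\subsection{Links and parallel sets}

For a vertex $z$ of $X$, the space of directions $\Sigma_z$ is a finite thick generalised $m$-gon with edges of length $\pi/m$, where $m$ divides $n$. Its vertices and edges correspond to the edges and alcoves of $X$ through $z$. Vertices of $\Sigma_z$ of the same type have the same valency, and if $m=3$ then all valencies agree. We call a geodesic segment in $\Sigma_z$ an \emph{arc}. Note that a geodesic of $X$ which contains an edge is a union of edges.

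The map $\log_z\colon\partial X\to\Sigma_z$ sends $\xi$ to the initial direction of the ray from $z$ to $\xi$. It is $1$-Lipschitz, and isometric on each chamber. We recall two standard facts \cite[Chapter~11]{AB}, \cite[Section~4]{KL}.
\begin{compactenum}[(B1)]
\item If $y$ is a vertex of $\Delta$, then every arc of length $\pi/n$ starting at $\log_zy$ is the image of a chamber through $y$. (Take an apartment containing the relevant alcove and having $y$ in its boundary.)
\item If $y,y'$ are opposite vertices of $\Delta$, then the geodesics of $X$ joining them form a product $T\times\R$, with $T$ a tree. The ends of $T$ correspond to the paths of length $n$ from $y$ to $y'$. Every ray with end $y$ shares a subray with one of these geodesics.
\end{compactenum}

Thus a geodesic $\sigma$ from $y$ to $y'$ and a path $\omega$ of length $n$ from $y$ to $y'$ bound a flat half-plane. If $\sigma$ is a union of edges, the half-plane contains one alcove on each edge of $\sigma$. We call these \emph{the alcoves of $\omega$ along $\sigma$}. If two edges of $\sigma$ meet in $z$, then $\log_z\omega$ is an arc of length $\pi$ between them, and its first and last edges are the corresponding two alcoves. In particular, the alcove on a given edge depends only on that edge and the first chamber of $\omega$.

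\subsection{Recurrence}

We shall use the mass transport principle (see \cite[Chapter~8]{LP}) twice, in the following elementary form.

\begin{lemma}\label{mtp}
Let a group $\Lambda$ act on a set $S$ with finite stabilisers and finitely many orbits. Let $\kappa\colon S\times S\to[0,1]$ be $\Lambda$-invariant, with $\sum_{t}\kappa(s,t)=1$ for all $s$ and $\sum_s\kappa(s,t)\leq1$ for all $t$. Then $\sum_s\kappa(s,t)=1$ for all $t$.
\end{lemma}

\begin{proof}
Sum $\kappa(s,t)/|\Lambda_s\cap\Lambda_t|$ over the orbits of pairs in two ways. This gives
\[
\sum_{s\in\Lambda\backslash S}|\Lambda_s|^{-1}=\sum_{t\in\Lambda\backslash S}|\Lambda_t|^{-1}\sum_{s\in S}\kappa(s,t).\qedhere
\]
\end{proof}

The \emph{centre} of a chamber is the interior direction given by the sum of the positive coroots. It is the direction of a translation in the affine Weyl group, and opposite chambers have antipodal centres. We call $\gamma\in\Aut(X)$ \emph{loxodromic} if it has an axis whose forward and backward ends are the centres of chambers $\gamma^+$ and $\gamma^-$. The recurrence argument in the next lemma is in the spirit of \cite{BB,CC}.

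\begin{lemma}\label{axes}
If $\Gamma$ is a cocompact lattice, then the pairs $(\gamma^+,\gamma^-)$, with $\gamma\in\Gamma$ loxodromic, are dense in $\cF\times\cF$.
\end{lemma}

\begin{proof}
We may assume that $\Gamma$ is type preserving. By (P3) it suffices to approximate a pair $(C^+,C^-)$ of opposite chambers. In the apartment of $X$ that they determine, take a Weyl group translation $\tau$ towards the centre of $C^+$, an alcove $c_0$, and put $c_i=\tau^ic_0$. The Weyl distance $w=\delta(c_i,c_{i+1})$ is a translation, so $\ell(w^j)=j\ell(w)$ for $j\geq0$. Write $c\to c'$ if $\delta(c,c')=w$. Every finite chain of arrows then lies in an apartment, where the barycentres of its alcoves are equally spaced along a geodesic parallel to the centre of a chamber.

The thickness of a panel of $X$ depends only on its type. So all alcoves have the same number $q$ of successors, and also $q$ predecessors. Fix $r\geq1$, and let $S$ be the set of alcoves that can be reached from $\Gamma c_r$. Apply Lemma~\ref{mtp}, giving each arrow weight $1/q$. It shows that $S$ is closed under taking predecessors, so $c_{-r}\in S$. Hence there is a chain $c_{-r}\to\dots\to c_r\to\dots\to\gamma c_{-r}$ with $\gamma\in\Gamma$. Its translates under $\langle\gamma\rangle$ give an axis of $\gamma$ through the barycentres of $c_{-r}$ and $c_r$. Thus $\gamma$ is loxodromic, and $\gamma^\pm\to C^\pm$ as $r\to\infty$.
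\end{proof}

\begin{lemma}\label{dynamics}
Let $\gamma$ be loxodromic.
\begin{compactenum}[$(i)$]
\item We have $\gamma^{\pm j}\to\gamma^\pm$ uniformly on compact sets of chambers opposite $\gamma^\mp$. If $n$ is even, the corresponding statements hold for points and for lines.
\item Every chamber outside the apartment of $\Delta$ through $\gamma^+$ and $\gamma^-$ has a neighbourhood $V$ with $\gamma^jV\cap V=\emptyset$ for all large $j$.
\end{compactenum}
\end{lemma}

\begin{proof}
Let $\xi^\pm$ be the centre of $\gamma^\pm$. The $\pi$-convergence theorem of Papasoglu and Swenson \cite{PS} gives the following: if $j_i\to\infty$, $\zeta_i\to\zeta$ and $\gamma^{j_i}\zeta_i\to\zeta'$ in $\partial X$, then $\angle(\zeta,\xi^-)+\angle(\zeta',\xi^+)\leq\pi$. Taking $\zeta$ antipodal to $\xi^-$ yields $(i)$ for chambers (use $\gamma^{-1}$ for the other sign). By (P1) and (P3), a compact set of vertices opposite a vertex of $\gamma^\mp$ is covered by a compact set of chambers opposite $\gamma^\mp$. This gives the rest of $(i)$.

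If the conclusion of $(ii)$ fails for a chamber with centre $\zeta$, we can take $\zeta'=\zeta$. Then $\zeta$ lies on a Tits geodesic from $\xi^-$ to $\xi^+$, and hence in the apartment.
\end{proof}

\section{Hyperbolic automorphisms}\label{sec:hyp}

In Sections~\ref{sec:hyp}--\ref{sec:main} we assume $n\in\{4,6\}$, and all automorphisms are type preserving. Points and lines play symmetric roles, so we state results for points only. We begin with a local form of the principle that the middle of a maximal displacement is fixed. It applies to elliptic automorphisms as well.

\begin{lemma}\label{midpoint}
Let $\theta\in\Aut(X)$, and let $O$ be an open set of points. Suppose that $d(p,\theta p)$ has maximum $k<n$ on $O$. Then the points of $O$ where the maximum is attained form an open set. If $(y_0,\dots,y_k)$ is the path from such a point $y_0$ to $\theta y_0$, then $\theta y_i=y_{k-i}$ for $0\leq i\leq k/2$. In particular, $y_{k/2}$ is fixed.
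\end{lemma}

\begin{proof}
Openness follows from (P2). Note that $k$ is even, so $k+2\leq n$. Suppose that $\theta y_j=y_{k-j}$ but $\theta y_{j+1}\neq y_{k-j-1}$, for some $j<k/2$. By Lemma~\ref{perturb} there is a path $(y_{j+1},y_j',\dots,y_0')$ with $y_0'\in O$ and $y_j'\notin\{y_j,y_{j+2}\}$. Consider the walk
\[
y_0',\dots,y_j',\ y_{j+1},\dots,y_{k-j}=\theta y_j,\ \theta y_{j+1},\ \theta y_j',\dots,\theta y_0'.
\]
It does not backtrack at $y_{j+1}$ or at $\theta y_{j+1}$, by the choice of $y_j'$. It does not backtrack at $\theta y_j$, by assumption. So it is a path, of length $k+2$. Hence $d(y_0',\theta y_0')=k+2$, contradicting maximality.
\end{proof}

\begin{prop}\label{hyperbolic}
If $\theta$ is hyperbolic, then the points mapped to opposites form a dense open set.
\end{prop}

\begin{proof}
We first locate the fixed vertices. Let $\eta^\pm$ be the ends of an axis. The displacement function of $\theta$ is convex, and it is bounded on any ray to a fixed vertex $m$. So a ray from the axis to $m$ stays in the union of all axes, which splits as a product with $\R$. Therefore $\angle(m,\eta^+)+\angle(m,\eta^-)=\pi$. If $\eta^\pm$ are vertices, put $y^\pm=\eta^\pm$. Otherwise all fixed vertices lie in the apartment of $\Delta$ through $\eta^\pm$, and we let $y^\pm$ be opposite vertices of that apartment. In both cases
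\[
d(m,y^+)+d(m,y^-)=n\qquad\text{for every fixed vertex }m.
\]

Suppose that the proposition fails. By Lemma~\ref{midpoint} there is a nonempty open set $O$ of points $p$, each at distance at most $n/2-1$ from a fixed vertex $m(p)$. By (P3) we may assume $d(p,y^\pm)\geq n-1$ for all $p\in O$. The triangle inequality gives
\[
2n-2\leq d(p,y^+)+d(p,y^-)\leq n+2\,d(p,m(p))\leq2n-2.
\]
So equality holds throughout. Hence, for every $p\in O$, we have $d(p,y^+)=n-1$, the vertex $m(p)$ lies at distance $n/2-1$ from $p$ on the path to $y^+$, and $d(m(p),y^-)=n/2$.

Fix $p\in O$, put $m=m(p)$, and let $u$ be the neighbour of $m$ towards $y^+$. Apply Lemma~\ref{perturb} to $(u,m,\dots,p)$. We obtain a path $(u,m',\dots,p')$ with $p'\in O$, where $m'$ differs from $m$ and from the neighbour of $u$ towards $y^+$. The path from $p'$ to $y^+$ passes through $m'$, so $m(p')=m'$ and $d(m',y^-)=n/2$. But $(m',u,m,\dots,y^-)$ is a path of length $n/2+2\leq n$, a contradiction.
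\end{proof}

A chamber is mapped to an opposite exactly when both its vertices are. So Theorem~\ref{density}(1) follows from Proposition~\ref{hyperbolic}, its dual, and (P1).

\section{Elliptic automorphisms}\label{sec:ell}

In this section $\theta$ is a nontrivial elliptic element of a cocompact lattice $\Gamma$. We prove the following proposition, which completes the proof of Theorem~\ref{density}.

\begin{prop}\label{elliptic}
Suppose that no point of some nonempty open set is mapped to an opposite by $\theta$. Then $\theta$ is point-domestic, and fixes an edge of $X$.
\end{prop}

The fixed set $Y$ of $\theta$ in $X$ is a convex subcomplex. The centraliser $\Lambda$ of $\theta$ in $\Gamma$ has finitely many orbits on the cells of $Y$. Indeed, if $\gamma$ maps a cell of $Y$ to one of finitely many representatives of the $\Gamma$-orbits of cells, then $\gamma\theta\gamma^{-1}$ lies in a fixed finite set.

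The plan is as follows. We bound the number of ways in which a geodesic can be continued inside $Y$. The hypothesis forces this bound to be attained in the forward direction. Mass transport then shows that it is attained in the backward direction too, and this lets us spread the hypothesis over $\Delta$.

\subsection{Counting geodesics in the fixed set}

An \emph{arrow} is an oriented edge $e$ of $Y$ which lies in an alcove not fixed by $\theta$. We write $\bar e$ for the reversed arrow. Let $z$ be the head of $e$, so that $\bar e$ is a vertex of $\Sigma_z$. A \emph{continuation} of $e$ is an oriented edge $e'$ of $Y$ with tail $z$ which is antipodal to $\bar e$ in $\Sigma_z$.

Let $c$ be a non-fixed alcove on $e$. A \emph{half-arc} for $(e,c)$ is an arc of length $\pi/2+\pi/n$ in $\Sigma_z$ starting at $\bar e$ along $c$. The number $N(e)$ of half-arcs does not depend on $c$. It is the product of the numbers $\mathrm{valency}(v)-1$, over the vertices $v$ in the interior of a half-arc. Each continuation $e'$ is the end of a unique arc of length $\pi$ starting at $\bar e$ along $c$, and so it determines a half-arc.

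\begin{lemma}\label{count}
Let $e$ and $c$ be as above.
\begin{compactenum}[$(i)$]
\item If $e'$ is a continuation of $e$, then the last edge $c'$ of the arc to $e'$ is a non-fixed alcove. So $e'$ is an arrow. Moreover $N(\overline{e'})=N(e)$.
\item Distinct continuations determine distinct half-arcs.
\end{compactenum}
\end{lemma}

\begin{proof}
The arc is determined by its two ends and $c'$. If $c'$ were fixed, the arc would be fixed, and so would $c$. Antipodal vertices of $\Sigma_z$ have the same type unless $\Sigma_z$ is a projective plane, and in that case all valencies agree. This proves $(i)$.

Suppose that distinct continuations $e',e''$ determine the same half-arc. Their arcs then separate at a vertex $v$ whose distance from $\bar e$ lies strictly between $\pi/2$ and $\pi$. So $v$ lies on an arc of length less than $\pi$ from $e'$ to $e''$, and is therefore fixed. Then the arc from $\bar e$ to $v$ is fixed, and hence so is $c$, a contradiction.
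\end{proof}

Thus $e$ has at most $N(e)$ continuations. We call $e$ \emph{full} if it has exactly $N(e)$. In that case every half-arc, for every choice of $c$, comes from a continuation. Let $\cE$ be the set of arrows $e$ such that $e$ and all its iterated continuations are full.

\begin{lemma}\label{reversal}
The set $\cE$ is closed under continuation and under reversal.
\end{lemma}

\begin{proof}
The first assertion is clear. For $e,e'\in\cE$, put $\kappa(e,e')=1/N(e)$ if $e'$ is a continuation of $e$, and $\kappa(e,e')=0$ otherwise. Then $\sum_{e'}\kappa(e,e')=1$. Now $e'$ continues $e$ exactly when $\bar e$ continues $\overline{e'}$. So Lemma~\ref{count} gives $\sum_e\kappa(e,e')\leq1$. By Lemma~\ref{mtp}, applied to $\Lambda$, equality holds. This means that, for every $e'\in\cE$, the arrow $\overline{e'}$ is full and all its continuations are reversals of members of $\cE$. By induction, $\overline{e'}\in\cE$.
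\end{proof}

\subsection{Admissible paths}

We call a path $\omega$ of length $n$ in $\Delta$ \emph{admissible} if its middle vertex is a line, and its ends are joined by a geodesic $\sigma$ made of arrows of $\cE$ such that the alcoves of $\omega$ along $\sigma$ are not fixed. The ends of an admissible path are fixed. By Lemma~\ref{reversal}, the reverse of an admissible path is admissible.

\begin{lemma}\label{start}
Under the hypothesis of Proposition~\ref{elliptic}, there is an admissible path.
\end{lemma}

\begin{proof}
By Lemma~\ref{midpoint} there is a nonempty open set $O$ of points on which $d(p,\theta p)$ has a constant value $k<n$, and the middle vertex $m(p)$ of the path from $p$ to $\theta p$ is fixed. We claim that $k=n-2$. By Lemma~\ref{topfree}, $k\neq0$. Suppose $k=2$ and $n=6$. Then each $p\in O$ is not fixed, and so $m(p)$ is the only fixed line through it. Take a non-fixed line $L$ through $p$ and a second point $p'\in O$ on $L$. The path $(m(p),p,L,p',m(p'))$ has length $4$ and fixed ends, so $p$ is fixed, a contradiction. The claim follows.

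For $p\in O$, let $a(p)$ be the line through $p$ on the path to $\theta p$. It depends continuously on $p$. Fix $p\in O$, a line $L\neq a(p)$ through $p$, and a point $p_0\in O\setminus\{p\}$ on $L$, so close to $p$ that $L\neq a(p_0)$. Then
\[
\omega=(m(p_0),\dots,p_0,L,p,\dots,m(p))
\]
is a path of length $n$ with fixed ends. Write $m_0=m(p_0)$, and let $y$ be the second vertex of $\omega$. By Lemma~\ref{midpoint}, $y$ is not fixed.

Let $T\times\R$ be the union of the geodesics from $m_0$ to $m(p)$. Since $\theta$ has finite order, it acts trivially on $\R$ and fixes a nonempty subtree of $T$. It does not fix the end corresponding to $\omega$. Let $\sigma$ be the geodesic over the point of the fixed subtree nearest to that end. The half-plane bounded by $\sigma$ and $\omega$ meets $Y$ exactly in $\sigma$. As $Y$ is a subcomplex, $\sigma$ cannot meet the interior of an alcove. So $\sigma$ is a union of edges, and the alcoves of $\omega$ along $\sigma$ are not fixed. Orient $\sigma$ away from $m_0$. By Lemma~\ref{reversal}, it remains to find one edge of $\sigma$ in $\cE$.

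For $m$ opposite $m_0$, let $\omega_m$ be the path of length $n$ from $m_0$ through $y$ to $m$. Let $L_m$ and $p_m$ be its vertices at distances $n/2$ and $n/2+1$ from $m_0$. By (P2), there is a neighbourhood $V$ of $m(p)$ such that $p_m\in O$ and $L_m\neq a(p_m)$ for all $m\in V$. For such $m$, put $\widehat m=m(p_m)$. Then
\begin{equation}\label{retract}
\widehat m\text{ is fixed and opposite }m_0,\text{ and }\omega_m,\ \omega_{\widehat m}\text{ share their first }n/2+1\text{ chambers.}
\end{equation}

Choose an edge $e_0$ of $\sigma$ so far out that every geodesic which follows $\sigma$ from $m_0$ up to and including $e_0$ ends in $V$. Let $e_0,e_1,\dots,e_r$ be successive continuations, with $r\geq0$. We show that $e_r$ is full. Let $z$ be its head, and let $\rho\subseteq Y$ be the ray from $m_0$ to $z$ through these edges. The chamber $\{m_0,y\}$ determines an alcove on each edge of $\rho$. By Lemma~\ref{count}$(i)$, none of these alcoves is fixed. Let $c$ be the one on $e_r$.

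Take any half-arc $h$ for $(e_r,c)$. Extend it to an arc of length $\pi$, and extend $\rho$ in the final direction of that arc to a geodesic of $X$. Its end $m$ lies in $V$, and $\log_z\omega_m$ begins with $h$. By (B2) there is a geodesic $\widehat\sigma$ from $m_0$ to $\widehat m$ sharing a subray with $\rho$. It has fixed ends and meets $Y$, so it lies in $Y$.

Suppose that $\widehat\sigma$ leaves $\rho$ at a vertex $z'\neq z$. Then the arrow of $\rho$ with head $z'$ has two distinct continuations, whose arcs are $\log_{z'}\omega_m$ and $\log_{z'}\omega_{\widehat m}$. By \eqref{retract} they determine the same half-arc, contrary to Lemma~\ref{count}$(ii)$. So $\widehat\sigma$ contains $\rho$. By \eqref{retract} again, its next edge is a continuation of $e_r$ with half-arc $h$. Hence $e_r$ is full, and $e_0\in\cE$.
\end{proof}

\begin{lemma}\label{extend}
If an admissible path begins with $(m,y)$, then every path $\omega_0$ of length $n/2+1$ beginning with $(m,y)$ extends to an admissible path.
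\end{lemma}

\begin{proof}
We construct paths $\omega_i$ of length $n$ extending $\omega_0$, and geodesics $\sigma_i$ joining their ends. We also construct rays $\rho_1\subsetneq\rho_2\subsetneq\cdots$ coming from $m$, with $\rho_i\subseteq\sigma_i$. Each $\rho_i$ will consist of arrows of $\cE$, and the alcoves of $\omega_i$ along $\rho_i$ will not be fixed.

Let $\sigma$ be the geodesic belonging to the given admissible path, and let $\omega_1$ be any extension of $\omega_0$. By (B2) we can choose $\sigma_1$ sharing a ray $\rho_1$ with $\sigma$. The alcoves along $\rho_1$ depend only on $\{m,y\}$, so they are not fixed.

Given $\rho_i$, let $z$ be its last vertex. Then $\log_z\omega_0$ is a half-arc for its last arrow. That arrow is full, so the half-arc extends to an arc of length $\pi$ ending in a continuation $e'\in\cE$. By (B1), this arc is the image of a path $\omega_{i+1}$ extending $\omega_0$. Put $\rho_{i+1}=\rho_i\cup e'$. Let $\sigma_{i+1}$ be the union of $\rho_i$ and the ray from $z$ to the end of $\omega_{i+1}$. This is a geodesic containing $\rho_{i+1}$, and the alcove on $e'$ is not fixed by Lemma~\ref{count}$(i)$.

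The union of the $\rho_i$ is a geodesic from $m$ to a vertex $m'$, which is the limit of the ends of the $\omega_i$. By (P2), the $\omega_i$ converge to the path from $m$ through $y$ to $m'$. This path extends $\omega_0$ and is admissible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{elliptic}]
By Lemma~\ref{start}, $\theta$ fixes an edge. Let $R$ be the nonempty set of points $p$ occurring at distance $n/2-1$ from the first vertex $m$ of an admissible path. For each $p\in R$ choose such a path, and let $b(p)$ be the line preceding $p$ on it.

Let $L\neq b(p)$ be a line through $p$, and let $p'\neq p$ be on $L$. By Lemma~\ref{extend}, the path $(m,\dots,p,L,p')$ extends to an admissible path. Reversing it shows that $p'\in R$. As for $b(p)$ itself, if $n=4$ then $b(p)=m$ is a fixed line. If $n=6$, then $b(p)$ is the second vertex of the path, and Lemma~\ref{extend} shows that all its points other than the fixed point $m$ are in $R$.

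Now let $p'$ be opposite $p\in R$. Choose a path $(p=y_0,\dots,y_n=p')$ with $y_1\neq b(p)$, so that $y_2\in R$. If $n=4$, then $p'$ is in $R$ or on a fixed line. If $n=6$, then $y_4$ is in $R$ or fixed, so $p'$ is in $R$, fixed, or collinear with a fixed point. In all cases $p'$ is within distance $n/2-1$ of a fixed vertex, and so $d(p',\theta p')\leq n-2$. By (P2) and (P3), this inequality holds for all points.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

The following lemma is the source of mixed identities.

\begin{lemma}\label{common}
If $\theta$ is point-domestic and $\theta'$ is line-domestic, then they have a common fixed point in $X$.
\end{lemma}

\begin{proof}
By Proposition~\ref{hyperbolic} both are elliptic. By Lemma~\ref{midpoint}, the points of $\Delta$ within distance $n/2-1$ of a vertex fixed by $\theta$ are dense. They also form a closed set, so they are all the points. Hence every $\xi\in\partial X$ which is not a line has Tits distance less than $\pi/2$ from some vertex fixed by $\theta$. The dual statement holds for $\theta'$.

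Suppose that the fixed sets $Y$ and $Y'$ in $X$ are disjoint. Any two cells lie in an apartment, so the distances between cells form a discrete set. Thus there is a shortest segment $[z,z']$ from $Y$ to $Y'$. Extend it to a geodesic, with ends $\xi$ beyond $z'$ and $\xi'$ beyond $z$. If $m$ is a vertex of $\Delta$ fixed by $\theta$, the ray from $z$ to $m$ lies in $Y$. It therefore makes an angle of at least $\pi/2$ with $[z,z']$, and so $\angle(\xi,m)\geq\pi/2$. Hence $\xi$ is a line. Dually, $\xi'$ is a point. But $\xi$ and $\xi'$ are opposite, and opposite vertices have the same type because $n$ is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
$(2)\Rightarrow(1)$ is part of Lemma~\ref{sat}.

$(1)\Rightarrow(3)$. Suppose that $\theta,\theta'\in\Gamma\setminus\{1\}$ are point-domestic and line-domestic, respectively. Let $N$ be a common multiple of the orders of the vertex stabilisers in $\Gamma$. For each $\gamma\in\Gamma$, Lemma~\ref{common} shows that $\theta$ and $\gamma\theta'\gamma^{-1}$ fix a common point of $X$, and hence a common vertex. So $(\theta x\theta'x^{-1})^N$ is a mixed identity.

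$(3)\Rightarrow(2)$. By duality, we may assume that no nontrivial element is point-domestic. Let $F\subseteq\Gamma\setminus\{1\}$ be finite and nonempty. By Theorem~\ref{density}, the points $p$ with $fp$ opposite $p$ for all $f\in F$ form a dense open set $O$. Choose $p^+\in O$. By (P3), choose $p^-\in O$ opposite $p^+$ and opposite all $f^{\pm1}p^+$ with $f\in F$. These are open conditions on $(p^+,p^-)$. So by Lemma~\ref{axes} we may assume that $p^\pm$ is the point of $\gamma^\pm$, for a loxodromic $\gamma\in\Gamma$. By Lemma~\ref{dynamics}$(i)$, $p^+,p^-$ is then a dual pair. Now apply Lemmas~\ref{pingpong} and~\ref{sat}.

Finally, by Propositions~\ref{hyperbolic} and~\ref{elliptic}, a nontrivial point-domestic element of $\Gamma$ fixes an edge. So (3) holds if $\Gamma$ acts freely on edges.
\end{proof}

\section{Selflessness}\label{sec:selfless}

We now allow $n\in\{3,4,6\}$, and $\Gamma$ need not preserve types. We use the following theorem of Ozawa \cite{Oz}, whose hypothesis is known as property $P_{\mathrm{PHP}}$. It is stated in \cite{Oz} for the action of $\Gamma$ on itself, and the form below follows by pulling back along an orbit map (see \cite{Vig}).

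\begin{theorem}[Ozawa]\label{ozawa}
Let $\Gamma$ act on a nonempty set $S$. Suppose that for all finite $F\subseteq\Gamma$, all $\varepsilon>0$ and all sufficiently large $r$, there are $t_1,\dots,t_r\in\Gamma$ and sets $A_i\subseteq B_i\subseteq S$ such that
\begin{compactenum}[$(i)$]
\item the sets $fA_i$ and $ft_i^{-1}(S\setminus B_i)$, for $f\in F$ and $1\leq i\leq r$, are pairwise disjoint;
\item each element of $S$ lies in $B_i\cup t_i^{-1}(S\setminus A_i)$ for at most $\varepsilon\sqrt r$ indices $i$.
\end{compactenum}
Then $C_r^*(\Gamma)$ is selfless.
\end{theorem}

For linear groups, Vigdorovich \cite{Vig} verifies this hypothesis using flags in general position for the Zariski topology. In $\Delta$ we can obtain general position from the orbit of a loxodromic element. For a chamber $C$, let $Z(C)$ be the compact set of chambers not opposite $C$.

\begin{lemma}\label{genpos}
Suppose that $X$ admits a cocompact lattice. There is an integer $k$ such that, for every $r$, the following set is nonempty and open: the set of $(C_1,\dots,C_r)\in\cF^r$ such that no chamber lies in $Z(C_i)$ for more than $k$ indices $i$.
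\end{lemma}

\begin{proof}
Openness follows from compactness and (P3). Let $\gamma$ be loxodromic (Lemma~\ref{axes}). By (P3) there is a chamber $C$ opposite all chambers of the apartment through $\gamma^+$ and $\gamma^-$. Then $Z(C)$ is disjoint from this apartment. By Lemma~\ref{dynamics}$(ii)$, it is covered by finitely many open sets $V_s$, with $\gamma^jV_s\cap V_s=\emptyset$ for all $j\geq j_s$. An orbit of $\langle\gamma\rangle$ visits $V_s$ at most $j_s$ times. Put $k=\sum_sj_s$. A chamber $D$ lies in $Z(\gamma^jC)$ exactly when $\gamma^{-j}D\in Z(C)$, and this happens for at most $k$ integers $j$. So $(\gamma C,\dots,\gamma^rC)$ belongs to the set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{selfless}]
Let $F\subseteq\Gamma$ be finite and let $r\geq1$. Consider the tuples $(C_1^+,C_1^-,\dots,C_r^+,C_r^-)\in\cF^{2r}$ for which the chambers $fC_i^\pm$, with $f\in F$ and $1\leq i\leq r$, are pairwise distinct. They form a dense open set, by Lemma~\ref{topfree} and because $\cF$ has no isolated points. By Lemmas~\ref{genpos} and~\ref{axes}, we can choose such a tuple with two further properties: no chamber lies in more than $k$ of the sets $Z(C_i^\pm)$, and $C_i^\pm=\gamma_i^\pm$ for loxodromic elements $\gamma_i\in\Gamma$.

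By compactness, there are open sets $W_i^\pm\supseteq Z(C_i^\pm)$ such that no chamber lies in more than $k$ of them. Choose neighbourhoods $V_i^\pm\subseteq W_i^\pm$ of $C_i^\pm$ such that the sets $fV_i^\pm$ are pairwise disjoint. By Lemma~\ref{dynamics}$(i)$, a large power $t_i$ of $\gamma_i$ satisfies
\[
t_i(\cF\setminus W_i^-)\subseteq V_i^+\quad\text{and}\quad t_i^{-1}(\cF\setminus W_i^+)\subseteq V_i^-.
\]
Take $S=\cF$, $A_i=V_i^+$ and $B_i=W_i^+$. The second inclusion gives condition $(i)$ of Theorem~\ref{ozawa}. The first gives $B_i\cup t_i^{-1}(S\setminus A_i)\subseteq W_i^+\cup W_i^-$. So condition $(ii)$ holds as soon as $\varepsilon\sqrt r\geq k$. Hence $C_r^*(\Gamma)$ is selfless. Stable rank one and strict comparison follow from \cite[Theorem~3.1]{Rob}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} P.~Abramenko and K.~S.~Brown, \emph{Buildings: Theory and Applications}, Graduate Texts in Mathematics 248, Springer, 2008.
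\bibitem{APT} B.~Aspvall, M.~F.~Plass and R.~E.~Tarjan, A linear-time algorithm for testing the truth of certain quantified Boolean formulas, \emph{Inform. Process. Lett.} \textbf{8} (1979), 121--123.
\bibitem{BCL} U.~Bader, P.-E.~Caprace and J.~L\'ecureux, On the linearity of lattices in affine buildings and ergodicity of the singular Cartan flow, \emph{J. Amer. Math. Soc.} \textbf{32} (2019), 491--562.
\bibitem{BB} W.~Ballmann and M.~Brin, Orbihedra of nonpositive curvature, \emph{Publ. Math. IH\'ES} \textbf{82} (1995), 169--209.
\bibitem{BH} M.~R.~Bridson and A.~Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, 1999.
\bibitem{CC} P.-E.~Caprace and C.~Ciobotaru, Gelfand pairs and strong transitivity for Euclidean buildings, \emph{Ergodic Theory Dynam. Systems} \textbf{35} (2015), 1056--1078.
\bibitem{CLB} C.~Ciobotaru and C.~Le Bars, preprint (2026), as cited in \cite[Section~1.2]{LLV}.
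\bibitem{Gor} N.~L.~Gordeev, Freedom in conjugacy classes of simple algebraic groups and identities with constants, \emph{Algebra i Analiz} \textbf{9} (1997).
\bibitem{GKVW} T.~Grundh\"ofer, L.~Kramer, H.~Van Maldeghem and R.~M.~Weiss, Compact totally disconnected Moufang buildings, \emph{Tohoku Math. J.} \textbf{64} (2012), 333--360.
\bibitem{KL} B.~Kleiner and B.~Leeb, Rigidity of quasi-isometries for symmetric spaces and Euclidean buildings, \emph{Publ. Math. IH\'ES} \textbf{86} (1997), 115--197.
\bibitem{LLV} C.~Le Bars, E.~Leibtag and I.~Vigdorovich, Selflessness, MIF and opposition in groups acting on exotic buildings, arXiv:2609.17129.
\bibitem{LP} R.~Lyons and Y.~Peres, \emph{Probability on Trees and Networks}, Cambridge University Press, 2016.
\bibitem{Oz} N.~Ozawa, Proximality and selflessness for group $C^*$-algebras, arXiv:2508.07938.
\bibitem{PS} P.~Papasoglu and E.~Swenson, Boundaries and JSJ decompositions of CAT(0)-groups, \emph{Geom. Funct. Anal.} \textbf{19} (2009), 559--590.
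\bibitem{PTV} J.~Parkinson, B.~Temmermans and H.~Van Maldeghem, The combinatorics of automorphisms and opposition in generalised polygons, \emph{Ann. Comb.} \textbf{19} (2015), 567--619.
\bibitem{PVM19} J.~Parkinson and H.~Van Maldeghem, Opposition diagrams for automorphisms of large spherical buildings, \emph{J. Combin. Theory Ser. A} \textbf{162} (2019), 118--166.
\bibitem{PVM} J.~Parkinson and H.~Van Maldeghem, Automorphisms and opposition in spherical buildings of exceptional type, V: The $\mathsf E_8$ case, arXiv preprint (2025).
\bibitem{Rob} L.~Robert, Selfless $C^*$-algebras, \emph{Adv. Math.} \textbf{478} (2025).
\bibitem{Ron} M.~A.~Ronan, A construction of buildings with no rank 3 residues of spherical type, in \emph{Buildings and the Geometry of Diagrams}, Lecture Notes in Mathematics 1181, Springer, 1986, 242--248.
\bibitem{Tom} G.~M.~Tomanov, Generalized group identities in linear groups, \emph{Math. USSR Sb.} \textbf{51} (1985), 33--46.
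\bibitem{Vig} I.~Vigdorovich, Selfless reduced $C^*$-algebras of linear groups, arXiv:2602.10616.
\end{thebibliography}

\end{document}
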